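\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,bm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\HH}{\textup{H}}
\newcommand{\MukaiZ}{\tilde{\HH}(S,\bz)}
\newcommand{\Mst}{\textup{\textsf{M}}}
\newcommand{\Num}{\textup{\textsf{N}}}
\newcommand{\Stwo}{\mathfrak{S}_2}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\DbS}{\Db(S)}
\newcommand{\MBE}{\mathfrak{M}_{\mathrm{BE}}}
\newcommand{\MKK}{\mathfrak{M}_{\mathrm{K3}}}
\newcommand{\defi}[1]{{\textbf{\emph{#1}}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

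\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bridgeland--Enriques general loci via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Ziqi Liu's description of the Bridgeland--Enriques general K3 surfaces by Noether--Lefschetz divisors. The main point is that a derived involution on a K3 surface induces a group action as soon as its trace on the Mukai lattice is non-zero. The proof uses neither moduli spaces of semistable objects nor the classification of derived involutions in Picard rank one.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns the Bridgeland--Enriques general K3 surfaces of Liu \cite{Liu26}. Their derived categories carry an involution which fixes a stability condition in Bridgeland's component $\Stab^{\dag}(S)$ \cite{Bri08}, and whose equivariant category is an Enriques category in the sense of Bayer and Perry \cite{BP23}. The main theorem of \cite{Liu26} locates these surfaces in the moduli space. We will give a simpler proof of it.

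\subsection{The Bridgeland--Enriques general loci}
Write $\MKK(2t)$ for the moduli space of polarized K3 surfaces $(S,H)$ with $H^2=2t$. The sublattices
$$\Mst:=\HH^0(S,\bz)\oplus\bz H\oplus\HH^4(S,\bz)\subset\MukaiZ$$
for different $(S,H)$ are identified with each other through their obvious bases.

\begin{definition}[{\cite[Definition 1.1]{Liu26}}]\label{def-BE}
A non-empty open subset $B\subset\MKK(2t)$ is \defi{Bridgeland--Enriques general} if $\Mst$ has an involutive isometry $\tau$ with the following property. For each $(S,H)$ in $B$, the isometry $\tau$ extends to a Hodge involution $\tilde{\tau}\neq\id$ of $\MukaiZ$ which is induced by an involution $\Pi$ on $\DbS$, where
\begin{enumerate}
\item $\Pi$ fixes some stability condition in $\Stab^{\dag}(S)$;
\item $\Pi$ induces an $\Stwo$-action for which $\DbS_{\Stwo}$ is an Enriques category.
\end{enumerate}
The union of all such open subsets is denoted by $\MBE(2t)$.
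\end{definition}

The Noether--Lefschetz locus $\NL^{2t}_{n,2d}\subset\MKK(2t)$ consists of the surfaces having a class $D\in\NS(S)$ with $D\cdot H=n$ and $D^2=2d$. For integers $a,m$ with $a^2+1=mt$, one sets
$$\MBE(2t)_a:=\MKK(2t)-\bigcup_{r\in\bz_+,\ r^2<t}\NL^{2t}_{2ar,\,2(mr^2-1)}.$$

\begin{theorem}[{Liu \cite[Theorem 1.3]{Liu26}}]\label{main}
For every $t\geq2$ one has
$$\MBE(2t)=\bigcup_{1\leq a\leq t,\ t\,\mid\,a^2+1}\MBE(2t)_a,$$
and each $\MBE(2t)_a$ is a Bridgeland--Enriques general open subset. In particular, $\MBE(2t)$ is non-empty exactly when $-1$ is a square modulo $t$.
\end{theorem}

The further results of \cite{Liu26}, on families and on Gushel--Mukai varieties, build on this theorem and will not be discussed here.

\subsection{The trace criterion}
An involution on $\DbS$ induces an $\Stwo$-action only if an obstruction in $\HH^3(\Stwo,\bc^\times)\cong\{\pm1\}$ vanishes \cite[Theorem 2.1]{BO23}. This is the hardest point of Theorem \ref{main}.

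In \cite[Section 3]{Liu26} it is settled by finding an invariant simple object. An invariant Mukai vector of square $2$ is constructed by factoring in $\bz[\bm{i}]$, and its moduli space is studied through \cite{BM14}. A stable fixed point is then obtained from \cite{Bea11} if this fourfold is smooth, and from the local models of \cite{AS18,AS25} if it is singular. We replace all these steps by the following criterion.

\begin{theorem}[Theorem \ref{trace-K3}]\label{intro-trace}
Let $S$ be a K3 surface and let $\Pi$ be an involution on $\DbS$ whose trace on $\MukaiZ$ is non-zero. Then $\Pi$ induces an $\Stwo$-action.
\end{theorem}

The reason is that the obstruction sign is the eigenvalue of a rotation of order three on a non-zero vector space. The argument needs only base change, the projection formula and Riemann--Roch. The involutions which we will construct for Theorem \ref{main} have trace $-20$, whatever the degree and the Picard rank.

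For the inclusion of $\MBE(2t)$ in the union, the proof in \cite{Liu26} appeals to the classification of derived involutions by elliptic points of modular curves \cite{FL23}, which rests on the main theorem of \cite{BB17}. Here it will follow from computing the determinant of one rank two lattice.

\begin{remark}
The central charge and the isometry in Proposition \ref{existence} are those of \cite{Liu26}, as are the idea of lifting the isometry by \cite{Hu16} and the bound $r^2<t$ from the Hodge index theorem. The shape of the involutions in Picard rank one, recovered in Proposition \ref{converse}, goes back to Fan and Lai \cite{FL23}.
\end{remark}

\begin{remark}
Theorem \ref{intro-trace} is suggested by a known fact in physics: a supersymmetry-preserving symmetry of a K3 sigma model which violates level matching has vanishing twined Witten index, see \cite{PV15,CHVZ16}. The cyclic symmetry of categorical traces is standard \cite{PS13}. Our rotation is an elementary form of the principle that an automorphism acts trivially on its own trace \cite{HSS17}. That principle is also applied to cyclic actions in \cite[Section 3]{BGW26}, where the action itself is obtained by enlarging the cyclic group.
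\end{remark}

\subsection{Organization}
Section \ref{sec-K3} states the general results on K3 surfaces that will be used. Section \ref{sec-trace} proves Theorem \ref{intro-trace}, and Section \ref{sec-loci} proves Theorem \ref{main}. No result of \cite{Liu26} is assumed.

\subsection{Conventions}
The base field is $\bc$ and $\bm{i}=\sqrt{-1}$. Varieties are irreducible, K3 surfaces are projective, and polarizations are primitive ample classes. All functors are derived. An involution on a derived category is an exact $\bc$-linear autoequivalence $\Pi$ with $\Pi^2\cong\id$. A Hodge involution is a Hodge isometry whose square is the identity.

\section{Background on K3 Surfaces}\label{sec-K3}
In this section, we will fix notation and state the results quoted from the literature. General references are \cite{Hu06,HuK3}.

\subsection{The Mukai lattice}
The lattice $\MukaiZ$ is even and unimodular of rank $24$, with pairing
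$$\langle(r,D,s),(r',D',s')\rangle=D\cdot D'-rs'-r's.$$
Its algebraic part is $\Num(S)=\HH^0(S,\bz)\oplus\NS(S)\oplus\HH^4(S,\bz)$, and a \defi{root} is a class in $\Num(S)$ with square $-2$. The transcendental lattice $T(S)=\Num(S)^\perp$ is the smallest primitive sublattice whose complexification contains $\HH^{2,0}(S)$. So a Hodge involution acts on $T(S)$ as $\pm\id$.

For $(S,H)$ in $\MKK(2t)$, the primitive sublattice $\Mst$ has signature $(2,1)$ and determinant $-2t$. Its dual is
$$\Mst^\vee=\{(p,\tfrac{b}{2t}H,q)\mid p,b,q\in\bz\},$$
so $\Mst^\vee/\Mst\cong\bz/2t\bz$. Any $x=(r,D,s)$ in $\MukaiZ$ splits as
$$x=x'+x''\quad\textup{with}\quad x'=(r,\tfrac{D\cdot H}{2t}H,s)\in\Mst^\vee\quad\textup{and}\quad x''\in\Mst^\perp_\bq.$$
There is no root in $\Mst^\perp$, because a divisor class of square $-2$ is effective up to sign and $H$ is ample.

By the local Torelli theorem, the Picard rank one surfaces are dense in $\MKK(2t)$. If $n^2>4td$, then $\NL^{2t}_{n,2d}$ is a closed subset containing none of them, and the Picard rank two surfaces are dense in it.

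\subsection{Stability conditions and autoequivalences}
A central charge $\langle\Omega,-\rangle$ will be identified with the vector $\Omega\in\Num(S)_\bc$. The vectors whose real and imaginary parts span a positive definite plane form two connected components. Let $\mathfrak{P}^+(S)$ be the one containing $\exp(\beta+\bm{i}\omega)$ for $\beta,\omega\in\NS(S)_\br$ with $\omega$ ample. We need only two facts about stability conditions, both of which are also used in \cite{Liu26}.

\begin{theorem}[{Bridgeland \cite[Theorem 1.1]{Bri08}}]\label{Bri}
The central charges of the stability conditions in $\Stab^{\dag}(S)$ are exactly the vectors in $\mathfrak{P}^+(S)$ orthogonal to no root.
\end{theorem}

\begin{theorem}[{Huybrechts \cite[Proposition 1.4]{Hu16}}]\label{Huy}
Let $\sigma\in\Stab^{\dag}(S)$ have central charge $\Omega$. The action on cohomology is an isomorphism from the group of autoequivalences fixing $\sigma$ to the group of Hodge isometries of $\MukaiZ$ fixing $\Omega$.
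\end{theorem}

\subsection{Enriques categories}
An involution $\Pi$ \defi{induces an $\Stwo$-action} if there is an isomorphism of exact functors $\theta\colon\Pi^2\to\id$ such that $\Pi\theta=\theta\Pi$ as maps $\Pi^3\to\Pi$.

An object of the equivariant category is then a pair $(E,\lambda)$ where $\lambda\colon E\to\Pi E$ is an isomorphism with $\theta_E\circ\Pi\lambda\circ\lambda=\id_E$. The morphisms $(E,\lambda)\to(F,\mu)$ are the invariants of the involution
$$f\mapsto f^\Pi:=\mu^{-1}\circ\Pi f\circ\lambda$$
on $\Hom(E,F)$. The category $\DbS_{\Stwo}$ is triangulated \cite[Corollary 6.10]{Ela14}. It is an \defi{Enriques category} if $\amalg\circ[2]$ is a Serre functor, where $\amalg(E,\lambda)=(E,-\lambda)$.

A symplectic form on $S$ determines the functorial Serre duality pairings
$$(-,-)\colon\Hom(E,F)\times\Hom(F,E[2])\to\bc.$$
An autoequivalence $\Phi$ acting as $-1$ on $\HH^{2,0}(S)$ satisfies $(\Phi f,\Phi g)=-(f,g)$. This is the compatibility of its actions on Hochschild homology and on cohomology, see \cite[Theorem 1.2]{MS09} and the discussion of Calabi--Yau autoequivalences in \cite{BB17}. It has the following known consequence, cf.\ \cite[Sections 5 and 6]{BO23}.

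\begin{lemma}\label{Enriques}
If $\Pi$ induces an $\Stwo$-action on $\DbS$ and acts as $-1$ on $\HH^{2,0}(S)$, then $\DbS_{\Stwo}$ is an Enriques category.

\begin{proof}
For equivariant objects $(E,\lambda)$ and $(F,\mu)$ one has
$$(f^\Pi,g^\Pi)=(\Pi f,\Pi g)=-(f,g).$$
So the invariant part of $\Hom(E,F)$ is functorially dual to the anti-invariant part of $\Hom(F,E[2])$. The latter is the space of morphisms $(F,\mu)\to(E,-\lambda)[2]$.
\end{proof}
\end{lemma}

\section{Group Actions and Traces}\label{sec-trace}
In this section, we will prove Theorem \ref{intro-trace}. Until the last step, $X$ can be any smooth projective variety.

\subsection{The obstruction sign}
For $A$ in $\Db(X\times X)$, write $A(x,y)$ for its pullback to a power of $X$ along two coordinates $x,y$. The Fourier--Mukai transform is $\Phi_A=p_{1*}(A\otimes p_2^*(-))$. The convolution
$$A*B:=p_{13*}\big(A(x_1,x_2)\otimes B(x_2,x_3)\big)$$
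makes $\Db(X\times X)$ a monoidal category with unit $\sho_\Delta$, and $\Phi_{A*B}\cong\Phi_A\circ\Phi_B$. Here $\Delta\colon X\to X\times X$ is the diagonal. The \defi{trace} is the $\bc$-linear functor
$$\Tr(A):=\HH^*(X,\Delta^*A).$$

Let $\Pi$ be an involution on $\Db(X)$. By Orlov's theorem \cite{Or97}, an autoequivalence has a kernel, unique up to isomorphism. So one has $\Pi\cong\Phi_K$ and an isomorphism
$$\theta\colon K*K\to\sho_\Delta.$$
In particular $K*-$ is an equivalence, so $\End(K)\cong\End(\sho_\Delta)=\bc$. The two resulting isomorphisms $K*K*K\to K$ are therefore proportional:
$$K*\theta=\varepsilon\cdot(\theta*K)\quad\textup{for some }\varepsilon\in\bc^\times.$$
If $\varepsilon=1$, then $\Pi$ induces an $\Stwo$-action.

\begin{lemma}\label{square}
One has $\varepsilon^2=1$.

\begin{proof}
Using the definition of $\varepsilon$ twice, one gets
$$K*K*\theta=\varepsilon\cdot(K*\theta*K)=\varepsilon^2\cdot(\theta*K*K).$$
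Both $K*K*\theta$ and $\theta*K*K$ become the isomorphism $\theta*\theta$ after composing with $\theta$, so they are equal.
\end{proof}
\end{lemma}

\subsection{The rotation}
The following proposition is the key step.

\begin{proposition}\label{cube}
If $\Tr(K)\neq0$, then $\varepsilon^3=1$.

\begin{proof}
Index the coordinates of $X^3$ by $\bz/3\bz$ and set
$$V:=\HH^*\big(X^3,\ K(x_1,x_2)\otimes K(x_2,x_3)\otimes K(x_3,x_1)\big).$$
A cyclic permutation of the coordinates permutes the three factors cyclically. Together with the symmetry of the tensor product, this gives a $\bz/3\bz$-action on $V$.

The coordinate $x_j$ occurs only in $K(x_{j-1},x_j)\otimes K(x_j,x_{j+1})$. Pushing forward along $(u,v):=(x_{j-1},x_{j+1})\colon X^3\to X^2$ and using the projection formula, one obtains an isomorphism
$$\theta_j\colon V\cong\HH^*\big(X^2,(K*K)\otimes K(v,u)\big)\xrightarrow{\ \theta\ }\HH^*\big(X^2,\sho_\Delta\otimes K(v,u)\big)\cong\Tr(K).$$
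The three constructions differ only by a shift of the indices. Hence one has $\theta_{j+1}=\theta_j\circ\varrho$ for a generator $\varrho$ of the $\bz/3\bz$-action.

Now we compare $\theta_2$ and $\theta_3$ in a second way. The kernel $K*K*K$ is the pushforward of $K(x_1,x_2)\otimes K(x_2,x_3)\otimes K(x_3,y)$ along $(x_1,y)\colon X^4\to X^2$. Forgetting first $x_2$, respectively first $x_3$, one sees that $\theta*K$ and $K*\theta$ are the pushforwards along $(x_1,y)$ of the maps
\begin{align*}
\theta\otimes\id&\colon(K*K)(x_1,x_3)\otimes K(x_3,y)\to\sho_\Delta(x_1,x_3)\otimes K(x_3,y),\\
\id\otimes\theta&\colon K(x_1,x_2)\otimes(K*K)(x_2,y)\to K(x_1,x_2)\otimes\sho_\Delta(x_2,y).
\end{align*}
The pushforwards of the targets are identified with $K$ by the projection formula for the diagonals $x_3=x_1$ and $x_2=y$. All the varieties involved, including these two diagonals, are flat over $X^2$ via $(x_1,y)$. So the pushforwards and the projection formulas commute with restriction to $y=x_1$. This restriction identifies $\Tr(K*K*K)$ with $V$, and turns the two displayed maps into those defining $\theta_2$ and $\theta_3$. Therefore
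$$\theta_2\circ\varrho=\theta_3=\Tr(K*\theta)=\varepsilon\cdot\Tr(\theta*K)=\varepsilon\cdot\theta_2.$$
It means that $\varrho=\varepsilon\cdot\id_V$. Since $V\cong\Tr(K)\neq0$ and $\varrho^3=\id_V$, one has $\varepsilon^3=1$.
\end{proof}
\end{proposition}

\begin{remark}
It may help to see the same computation for a bimodule $K$ over an algebra $R$. Let $f(x,y,z)$ be the class of $\theta(x\otimes y)z$ in $K/[R,K]$. Then $f(y,z,x)$ is also the class of $x\theta(y\otimes z)$, which is $\varepsilon f(x,y,z)$. Three rotations give $f=\varepsilon^3f$.
\end{remark}

\begin{theorem}[Theorem \ref{intro-trace}]\label{trace-K3}
Let $S$ be a K3 surface and let $\Pi$ be an involution on $\DbS$ whose trace on $\MukaiZ$ is non-zero. Then $\Pi$ induces an $\Stwo$-action.

\begin{proof}
We use the Lefschetz formula for kernels (cf.\ \cite{Lun12}), which is immediate here. Write $\ch(K)\sqrt{\td(S\times S)}=\sum_i\alpha_i\boxtimes\beta_i$. Then $\Pi$ acts on cohomology by $x\mapsto\sum_i\alpha_i\int_S\beta_ix$. By Hirzebruch--Riemann--Roch, the trace of this map is
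$$\sum_i\int_S\alpha_i\beta_i=\int_S\ch(\Delta^*K)\td(S)=\chi(S,\Delta^*K).$$
So $\Tr(K)\neq0$. Lemma \ref{square} and Proposition \ref{cube} give $\varepsilon^2=\varepsilon^3=1$, hence $\varepsilon=1$.
\end{proof}
\end{theorem}

\section{The Bridgeland--Enriques General Loci}\label{sec-loci}
In this section, we will prove Theorem \ref{main}. An integer $t\geq2$ is fixed throughout.

\subsection{Reflections and roots}
Call a primitive vector $\xi=(p,\frac{b}{2t}H,q)$ of $\Mst^\vee$ \defi{admissible} if $\xi^2=-2/t$. This equation reads $b^2+4=4tpq$, so $b$ is even and
\begin{equation}\label{xi}\tag{$\star$}
\xi=(p,-\tfrac{a}{t}H,q)\quad\textup{with}\quad a\in\bz,\quad a^2+1=mt,\quad m=pq.
\end{equation}
The orthogonal complement $P_\xi$ of $\xi$ in $\Mst_\br$ is a positive definite plane. Let $\phi_\xi$ be the isometry of $\tilde{\HH}(S,\br)$ which is $\id$ on $P_\xi$ and $-\id$ on $P_\xi^\perp$.

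\begin{lemma}\label{roots}
Consider an admissible vector $\xi$ as in \eqref{xi} and any $(S,H)$ in $\MKK(2t)$.
\begin{enumerate}
\item The map $\phi_\xi$ is a Hodge involution of $\MukaiZ$. It acts as $-1$ on $\HH^{2,0}(S)$ and has trace $-20$.
\item No root is orthogonal to $P_\xi$ if and only if $(S,H)$ lies in $\MBE(2t)_a$.
\end{enumerate}

\begin{proof}
(1) The line $\HH^{2,0}(S)$ is orthogonal to $P_\xi$ and the trace is $2-22$, so only integrality has to be checked. The map $\phi_\xi$ is the reflection in $\xi$ on $\Mst_\br$ and is $-\id$ on $\Mst^\perp$. For $x=(r,D,s)$ in $\MukaiZ$, set
$$d:=D\cdot H\quad\textup{and}\quad k:=t\langle x,\xi\rangle=-ad-t(qr+ps).$$
Then
$$\phi_\xi(x)=x'+k\xi-x''=\Big(r+kp,\ \frac{d-ak}{t}H-D,\ s+kq\Big),$$
which is integral since $d-ak\equiv(1+a^2)d\equiv0\pmod t$.

(2) As $\xi$ is primitive in $\Mst^\vee$, a class $\delta\in\Num(S)$ is orthogonal to $P_\xi$ exactly when $\delta'=r\xi$ for some $r\in\bz$. Equivalently, one has
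$$\delta=(rp,-D,rq)\quad\textup{with}\quad D\in\NS(S)\quad\textup{and}\quad D\cdot H=2ar.$$
Such a class is a root if and only if $D^2=2(mr^2-1)$. Since one can replace $\delta$ by $-\delta$, it remains to show that a root of this form satisfies $0<r^2<t$.

One has $r\neq0$ because $\Mst^\perp$ contains no root. The Hodge index theorem gives
$$-2+2r^2/t=(\delta'')^2\leq0,$$
with equality only if $\delta''=0$. In the case of equality $r\xi$ is integral, so $t$ divides $ra$ and hence divides $r$. This is incompatible with $r^2=t\geq2$.
\end{proof}
\end{lemma}

The locus $\MBE(2t)_a$ depends only on $a$ modulo $t$. Indeed, the substitution $D\mapsto D+rH$ turns the equations $D\cdot H=2ar$ and $D^2=2(mr^2-1)$ for the pair $(a,m)$ into those for $(a+t,m+2a+t)$.

\subsection{The construction of the involutions}
One inclusion in Theorem \ref{main} now follows quickly.

\begin{proposition}\label{existence}
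If $a^2+1=mt$, then $\MBE(2t)_a$ is a Bridgeland--Enriques general open subset.

\begin{proof}
The finitely many loci $\NL^{2t}_{n,2d}$ removed in the definition of $\MBE(2t)_a$ satisfy $n^2-4td=4(t-r^2)>0$. So $\MBE(2t)_a$ is open and non-empty. Take the admissible vector $\xi=(1,-\frac{a}{t}H,m)$ and let $\tau$ be the reflection of $\Mst$ in $\xi$.

Fix $(S,H)$ in $\MBE(2t)_a$. By Lemma \ref{roots}~(1), $\tilde{\tau}:=\phi_\xi$ is a non-trivial Hodge involution extending $\tau$. Set
$$z:=\frac{-a+\bm{i}}{t}\quad\textup{and}\quad\Omega:=\exp(zH)=(1,zH,tz^2)\in\mathfrak{P}^+(S).$$
One computes
$$\langle\Omega,\xi\rangle=-(tz^2+2az+m)=-\frac{(tz+a)^2+1}{t}=0.$$
So the real and imaginary parts of $\Omega$ span $P_\xi$, and $\phi_\xi$ fixes $\Omega$. By Lemma \ref{roots}~(2) and Theorem \ref{Bri}, the vector $\Omega$ is the central charge of some $\sigma\in\Stab^{\dag}(S)$. Theorem \ref{Huy} lifts $\phi_\xi$ to an involution $\Pi$ fixing $\sigma$.

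The trace of $\phi_\xi$ is $-20$, so $\Pi$ induces an $\Stwo$-action by Theorem \ref{trace-K3}. The equivariant category is an Enriques category by Lemma \ref{Enriques}.
\end{proof}
\end{proposition}

\begin{remark}
The function $\langle\Omega,-\rangle$ is the central charge $Z_{t,a}$ of \cite{Liu26}, and the proof applies to every $\sigma\in\Stab^{\dag}(S)$ having it. So it applies to the stability condition $\sigma_{t,a}$ used there, and then gives the same involution by Theorem \ref{Huy}.
\end{remark}

\subsection{The converse inclusion}
We need a standard property of involutions on unimodular lattices.

\begin{lemma}\label{eigen}
Let $L$ be the invariant or the anti-invariant lattice of an involutive isometry $g$ of $\MukaiZ$. Then
\begin{enumerate}
\item $L\neq\Mst$;
\item if $L$ is negative definite of rank one, it is spanned by a class of square $-2$;
\item if $L$ is positive definite of rank two, one has $\det L=4$.
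\end{enumerate}

\begin{proof}
Since $L$ is primitive in a unimodular lattice, the orthogonal projection $\frac12(\id\pm g)$ maps $\MukaiZ$ onto $L^\vee$. So $L^\vee/L$ is killed by $2$. This gives (1) as $t\geq2$, and (2) as $L$ is even. In (3) it gives $\det L\in\{1,2,4\}$, while the determinant of an even lattice of rank two is congruent to $0$ or $3$ modulo $4$.
\end{proof}
\end{lemma}

\begin{proposition}\label{converse}
Every Bridgeland--Enriques general open subset $B$ is contained in $\MBE(2t)_a$ for some integer $a$ with $t\mid a^2+1$.

\begin{proof}
First we determine $\tau$. Choose $(S,H)$ in $B$ with Picard rank one, so that $\Num(S)=\Mst$. By Definition \ref{def-BE}~(1) and Theorem \ref{Bri}, the isometry $\tilde{\tau}$ is the identity on a positive definite plane $P\subset\Mst_\br$ which is orthogonal to no root. It acts by a sign on the negative line $\ell:=P^\perp\cap\Mst_\br$ and by a sign on $T(S)$. Three of the four pairs of signs are impossible:
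\begin{itemize}
\item for $(+,+)$, the isometry $\tilde{\tau}$ would be trivial;
\item for $(+,-)$, its invariant lattice would be $\Mst$, against Lemma \ref{eigen}~(1);
\item for $(-,+)$, the line $\ell$ would contain a root by Lemma \ref{eigen}~(2).
\end{itemize}
So both signs are negative. The invariant lattice of $\tilde{\tau}$ is then $L=P\cap\Mst$, it has rank two, and $\det L=4$ by Lemma \ref{eigen}~(3).

Let $\xi$ generate $\ell\cap\Mst^\vee$ and choose $e\in\Mst$ with $\langle e,\xi\rangle=1$. Then $\Mst=L\oplus\bz e$ as a group, and the orthogonal projection of $e$ to $\ell$ is $\xi/\xi^2$. Hence
$$-2t=\det\Mst=\frac{\det L}{\xi^2}=\frac{4}{\xi^2}.$$
So $\xi$ is admissible and $\tau$ is the reflection in $\xi$. Let $a$ be the integer in \eqref{xi}.

Now suppose that $B$ is not contained in $\MBE(2t)_a$. Then it meets one of the removed Noether--Lefschetz loci. Being open, it contains a surface $(S,H)$ of Picard rank two in that locus. Lemma \ref{roots}~(2) provides a root $\delta$ on this surface with $\phi_\xi(\delta)=-\delta$.

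Let $\tilde{\tau}$ now denote the extension of $\tau$ on this surface given by Definition \ref{def-BE}. We claim that $\tilde{\tau}=\phi_\xi$ on $\Num(S)$. The composite $g:=\phi_\xi\circ\tilde{\tau}$ equals $\id$ on $\Mst$ and $-\tilde{\tau}$ on $\Mst^\perp$, so it is a Hodge involution. It acts by a sign on the negative rank one lattice $\Mst^\perp\cap\Num(S)$ and by a sign on $T(S)$. The pair $(-,-)$ contradicts Lemma \ref{eigen}~(1), and the pair $(-,+)$ would give a root in $\Mst^\perp$ by Lemma \ref{eigen}~(2). So the first sign is positive, which proves the claim.

Thus $\tilde{\tau}(\delta)=-\delta$, and every $\tilde{\tau}$-invariant central charge is orthogonal to the root $\delta$. By Theorem \ref{Bri}, this contradicts Definition \ref{def-BE}~(1).
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{existence}, each $\MBE(2t)_a$ is Bridgeland--Enriques general and hence a non-empty subset of $\MBE(2t)$. By Proposition \ref{converse}, these subsets cover $\MBE(2t)$. They depend only on $a$ modulo $t$, so it suffices to take $1\leq a\leq t$.
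\end{proof}

\begin{remark}
The proof of Proposition \ref{converse} never uses Definition \ref{def-BE}~(2). So for $t\geq2$, dropping that condition does not change the locus $\MBE(2t)$.
\end{remark}

\end{document}
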